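\documentclass[12pt]{article}
\usepackage{tikz}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}{Claim}[lemma]

\begin{document}

\title{On Choosability of Planar Graphs without Separating Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2pc}

\begin{abstract}
A graph is \emph{$4$-choosable} if it can be properly colored from every assignment of lists of four colors to its vertices.
Chappell asked whether some $4$-connected planar graph fails to be $4$-choosable.
We answer this question with a $4$-connected, $3$-colorable planar triangulation on $102$ vertices, for which five colors in total suffice to form bad lists.
We also show that for all $a/b<22/5$ some $4$-connected planar triangulation is not $(a:b)$-choosable, and that deciding $4$-choosability remains $\Pi_2^p$-complete on $4$-connected planar graphs.
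\end{abstract}

\section{Introduction}

A \emph{$k$-list assignment} $L$ of a graph $G$ gives every vertex $v$ a set $L(v)$ of $k$ colors.
An \emph{$L$-coloring} is a proper coloring that uses a color of $L(v)$ at each vertex $v$, and $G$ is \emph{$k$-choosable} if every $k$-list assignment admits one.
More generally, a \emph{$b$-fold $L$-coloring} selects a $b$-element set $\varphi(v)\subseteq L(v)$ for each vertex $v$, with disjoint sets on adjacent vertices.
The graph is \emph{$(a:b)$-choosable} if every $a$-list assignment admits a $b$-fold coloring.
Both notions appear in the paper of Erd\H{o}s, Rubin, and Taylor~\cite{ert}.

Five colors per list are enough for every planar graph, by a theorem of Thomassen~\cite{thomassen}, and four are not, by an example of Voigt~\cite{voigt} on $238$ vertices.
Gutner~\cite{gutner} reduced the order to $75$ and Mirzakhani~\cite{mirzakhani} to $63$.
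These two graphs are even $3$-colorable; see also Voigt and Wirth~\cite{voigtwirth}.
Gutner further proved that deciding $4$-choosability of planar graphs is $\Pi_2^p$-complete.

Four colors per list do suffice when the lists are suitably restricted.
The case of equal lists is the Four Color Theorem.
Zhu~\cite{zhu42} handled the case where adjacent lists share at most two colors, which had been asked by Kratochv\'{\i}l, Tuza, and Voigt~\cite{ktv}.

For multiple colorings, Zhu~\cite{zhumultiple} found planar graphs showing that no ratio $a/b$ below $4+\frac29$ guarantees $(a:b)$-choosability.
The bound was raised to $4+\frac13$ by Xu and Zhu~\cite{xuzhu} and to $4+\frac25$ by Chappell~\cite{chappell}.
Chappell pointed out that these constructions have low connectivity.
Adding edges makes any example $3$-connected, but it never destroys a separating triangle.
He posed the following question.

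\begin{question}[{\cite[Question 3.5]{chappell}}]\label{q:chappell}
Is there a $4$-connected planar graph that is not $4$-choosable?
\end{question}

We are not aware of an earlier answer. Ours is affirmative, and it survives several further restrictions.

\begin{theorem}\label{thm:main}
There is a $4$-connected, $3$-colorable planar triangulation that is not $4$-choosable.
\end{theorem}

The lists in Theorem~\ref{thm:main} can be taken from a set of five colors, which is best possible by the Four Color Theorem.
They can instead be taken so that adjacent lists share at most three colors, which is best possible by Zhu's theorem.
The bound of Chappell and the hardness result of Gutner also extend to $4$-connected graphs.

\begin{theorem}\label{thm:multi}
For all positive integers $a$ and $b$ with $a/b<22/5$, there is a $4$-connected planar triangulation that is not $(a:b)$-choosable.
\end{theorem}

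\begin{theorem}\label{thm:hard}
Deciding whether a $4$-connected planar graph is $4$-choosable is $\Pi_2^p$-complete.
\end{theorem}

The constructions are short, and their ingredients are old.
Providing one gadget for each coloring of two special vertices is the scheme used in~\cite{gutner,zhumultiple,chappell}, and our seven-vertex gadget is Gutner's.
The constant in Theorem~\ref{thm:multi} is Chappell's, and we do not improve it.
What we add is an arrangement of the gadgets around a cycle, with the special vertices nonadjacent, in which every triangle is a face, together with a way to reach $4$-connectivity without affecting choosability.

Sections~\ref{sec:one} and~\ref{sec:multi} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:multi}.
Theorem~\ref{thm:hard} is proved by a reduction in Section~\ref{sec:hard}.

\subsection{Preliminaries and Notation}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$.
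A \emph{triangulation} is a plane graph in which every face is bounded by a triangle.
We use the standard fact that a triangulation on at least five vertices is $4$-connected if each of its triangles bounds a face.

A \emph{diamond} between two vertices $x$ and $y$ consists of two further vertices $p,q$ and the edges $xp$, $xq$, $pq$, $py$, $qy$.
We call $p$ its \emph{top} vertex and $q$ its \emph{bottom} vertex.
A \emph{chain} is built from a sequence of vertices, called \emph{joints}, by linking each joint to the next with either an edge or a diamond.
Its \emph{top path} runs through the joints and the top vertices, and its \emph{bottom path} runs through the joints and the bottom vertices.
A \emph{block} is a chain with three joints and two diamonds; see Figure~\ref{fig:block}.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=1.15, every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=6.5mm,font=\small}]
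\node (u) at (0,2.2) {$u$};
\node (v) at (0,-2.2) {$v$};
\node (x) at (-3.6,0) {$x$};
\node (y) at (0,0) {$y$};
\node (z) at (3.6,0) {$x'$};
\node (p) at (-1.5,0.6) {$p$};
\node (q) at (-1.5,-0.6) {$q$};
\node (pp) at (1.5,0.6) {$p'$};
\node (qq) at (1.5,-0.6) {$q'$};
\draw[very thick] (x)--(p)--(y)--(pp)--(z)--(qq)--(y)--(q)--(x);
\draw[very thick] (p)--(q);
\draw[very thick] (pp)--(qq);
\foreach \w in {x,p,y,pp,z} \draw (u)--(\w);
\foreach \w in {x,q,y,qq,z} \draw (v)--(\w);
\end{tikzpicture}
\caption{A block (thick edges), with $u$ joined to its top path and $v$ joined to its bottom path.}\label{fig:block}
\end{center}
\end{figure}

A \emph{necklace} is built in the same way from a cyclic sequence of at least four joints.
It has a \emph{top cycle} and a \emph{bottom cycle}, and both are induced.
Its only triangles are the two triangles of each diamond.
We draw a necklace so that these triangles, the top cycle, and the bottom cycle are exactly the boundaries of its faces.

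All our non-colorability arguments rest on one count.

\begin{lemma}\label{lem:diamond}
Let $\varphi$ be a $b$-fold coloring of a diamond between $x$ and $y$ with top vertex $p$ and bottom vertex $q$.
Let $P$ be a set of $3b+c$ colors that contains $\varphi(x)$, $\varphi(p)$, and $\varphi(q)$.
Then at most $c$ colors of $\varphi(y)\cap P$ lie outside $\varphi(x)$.

In particular, suppose $\varphi$ is an ordinary coloring, $|P|=3$, and $x,p,q$ are colored from $P$.
Then $\varphi(y)=\varphi(x)$ or $\varphi(y)\notin P$.
\end{lemma}

\begin{proof}
The sets $\varphi(x)$, $\varphi(p)$, and $\varphi(q)$ are pairwise disjoint, so they cover all but $c$ colors of $P$.
The set $\varphi(y)$ is disjoint from $\varphi(p)\cup\varphi(q)$.
\end{proof}

\section{Choosing one color}\label{sec:one}

Theorem~\ref{thm:main} follows from either part of the next statement.

\begin{theorem}\label{thm:strong}
There is a $4$-connected, $3$-colorable triangulation $G$ on $102$ vertices with two $4$-list assignments $L_1$ and $L_2$ such that
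\begin{enumerate}[(i)]
\item every list of $L_1$ is a subset of $[5]$, and $G$ has no $L_1$-coloring;
\item $|L_2(x)\cap L_2(y)|\leq 3$ for every edge $xy$, and $G$ has no $L_2$-coloring.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a necklace with joints $x_0,x_1,\dots,x_{32}=x_0$ in which all $32$ links are diamonds.
Let $p_k$ and $q_k$ be the top and bottom vertices of the diamond between $x_{k-1}$ and $x_k$.
Add six vertices as follows.
\begin{itemize}
\item In the face bounded by the top cycle, add a vertex $u$ adjacent to the whole top cycle.
\item In the face bounded by the bottom cycle, add $v_1,v_2,v_3,v_4$, where $v_i$ is adjacent to all vertices of the path $x_{8i-8}\,q_{8i-7}\,x_{8i-7}\cdots q_{8i}\,x_{8i}$.
\item In the remaining face, bounded by $x_0v_1x_8v_2x_{16}v_3x_{24}v_4$, add a vertex $z$ adjacent to all eight of these vertices.
\end{itemize}
The result is a triangulation $G$ with $96+6=102$ vertices.

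\begin{claim}
$G$ is $4$-connected and $3$-colorable.
\end{claim}

\begin{proof}
The neighborhood of each of $u,v_1,\dots,v_4,z$ induces a cycle, so every triangle through one of these vertices bounds a face.
Any other triangle lies in the necklace and also bounds a face.
Hence $G$ is $4$-connected.
The three sets
\[
\{x_1,\dots,x_{32}\},\qquad \{p_1,\dots,p_{32},v_1,v_2,v_3,v_4\},\qquad \{q_1,\dots,q_{32},u,z\}
\]
are independent and partition $V(G)$.
\end{proof}

For $t\in[16]$, let $B_t$ be the block with joints $x_{2t-2},x_{2t-1},x_{2t}$, and let $i_t=\lceil t/4\rceil$.
The top path of $B_t$ is joined to $u$, and its bottom path is joined to $v_{i_t}$.
In both list assignments we choose a color $j_t$ so that $B_t$ cannot be colored when $u$ has color $i_t$ and $v_{i_t}$ has color $j_t$.

We describe $L_1$ by naming for each vertex $w$ the color $m(w)$ with $L_1(w)=[5]\setminus\{m(w)\}$.
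Let $m(u)=m(z)=5$ and $m(v_i)=i$.
The two top vertices of $B_t$ have $m=j_t$, and the two bottom vertices have $m=i_t$.
The colors $j_t$ and the values of $m$ on the joints are given in Table~\ref{tab:five}.

\begin{table}[htp]
\[
\begin{array}{c|cccc|cccc|cccc|cccc}
t&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
i_t&1&1&1&1&2&2&2&2&3&3&3&3&4&4&4&4\\
j_t&4&3&5&2&1&4&5&3&2&1&5&4&3&2&5&1\\ \hline
m(x_{2t-2})&3&5&2&3&4&5&3&1&4&5&2&1&2&5&1&2\\
m(x_{2t-1})&2&4&4&5&3&1&4&5&1&4&4&5&1&3&3&5\\
m(x_{2t})&5&2&3&4&5&3&1&4&5&2&1&2&5&1&2&3
\end{array}
\]
\caption{The assignment $L_1$. Below the first row, each column is a permutation of $[5]$.}\label{tab:five}
\end{table}

\begin{claim}
$G$ has no $L_1$-coloring.
\end{claim}

\begin{proof}
Suppose $\varphi$ is an $L_1$-coloring.
Let $i=\varphi(u)\in[4]$ and $j=\varphi(v_i)\in[5]\setminus\{i\}$.
By Table~\ref{tab:five}, there is an index $t$ with $(i_t,j_t)=(i,j)$.
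Let $P=[5]\setminus\{i,j\}$.

The joints of $B_t$ are adjacent to both $u$ and $v_i$.
The top vertices are adjacent to $u$ and do not have $j$ in their lists.
The bottom vertices are adjacent to $v_i$ and do not have $i$ in their lists.
Thus all of $B_t$ is colored from $P$, and by Lemma~\ref{lem:diamond} its three joints receive the same color.
However, $P=\{m(x_{2t-2}),m(x_{2t-1}),m(x_{2t})\}$, so each color of $P$ is missing from the list of some joint.
\end{proof}

We now define $L_2$, with new values of $j_t$.
Choose $j_t\in\{5,6,7,8\}$ so that $(i_t,j_t)$ runs through all sixteen pairs in $[4]\times\{5,6,7,8\}$.
Let
\[
L_2(u)=[4],\qquad L_2(v_i)=\{5,6,7,8\},\qquad L_2(z)=\{1,2,9,10\},\qquad L_2(x_{2t-1})=\{i_t,j_t,9,10\}.
\]
Let $L_2(x_{2t})$ be any $4$-element subset of $[8]$ containing $i_t,j_t,i_{t+1},j_{t+1}$, where $t+1$ is read modulo $16$.
Define the $3$-element sets
\[
P_{2t-1}=\bigl(L_2(x_{2t-2})\setminus\{i_t,j_t\}\bigr)\cup\{9\},\qquad
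P_{2t}=\bigl(L_2(x_{2t})\setminus\{i_t,j_t\}\bigr)\cup\{10\}.
\]
For $k\in\{2t-1,2t\}$, let $L_2(p_k)=P_k\cup\{i_t\}$ and $L_2(q_k)=P_k\cup\{j_t\}$.

\begin{claim}
Adjacent vertices have different $L_2$-lists.
\end{claim}

\begin{proof}
The number of colors from $\{9,10\}$ in a list is zero for $u$, the vertices $v_i$, and the joints of even index.
It is one for the top and bottom vertices, and two for $z$ and the joints of odd index.
Only two kinds of edges have ends on which this number agrees.
The first kind joins a joint of even index to $u$ or to some $v_i$; here the list of the joint meets both $[4]$ and $\{5,6,7,8\}$, and the other list does not.
The second kind is an edge $p_kq_k$ of some $B_t$; here $i_t\in L_2(p_k)\setminus L_2(q_k)$.
\end{proof}

\begin{claim}
$G$ has no $L_2$-coloring.
\end{claim}

\begin{proof}
Suppose $\varphi$ is an $L_2$-coloring.
Let $i=\varphi(u)$, and choose $t$ with $(i_t,j_t)=(i,\varphi(v_i))$.
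Then $x_{2t-2}$, $p_{2t-1}$, and $q_{2t-1}$ are colored from $P_{2t-1}$.
Since $9\in P_{2t-1}$ and $9\notin L_2(x_{2t-2})$, Lemma~\ref{lem:diamond} gives $\varphi(x_{2t-1})\neq 9$.
The other diamond of $B_t$ gives $\varphi(x_{2t-1})\neq 10$ in the same way.
The remaining colors of $L_2(x_{2t-1})$ appear on its neighbors $u$ and $v_i$.
\end{proof}

The four claims prove the theorem.
\end{proof}

\section{Choosing several colors}\label{sec:multi}

For Theorem~\ref{thm:multi} we use a longer chain.
A \emph{long block} has joints $y_1,\dots,y_6$, where $y_3$ and $y_4$ are linked by an edge and the other four links are diamonds.

\begin{lemma}\label{lem:long}
Let $b\geq1$ and $c\geq0$ be integers with $5c<2b$.
Join $u$ to the top path of a long block and $v$ to its bottom path, and let $U$ and $V$ be disjoint sets of $b$ colors.
Then the vertices of the long block can be given lists of size $4b+c$ so that no $b$-fold coloring from these lists has $\varphi(u)=U$ and $\varphi(v)=V$.
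\end{lemma}

\begin{proof}
Take pairwise disjoint sets $A,B,C,D,M$ of new colors, with $|A|=|B|=|C|=|D|=b$ and $|M|=c$.
Let
\begin{align*}
L(y_1)=L(y_6)&=U\cup V\cup A\cup B\cup M,\\
L(y_2)=L(y_5)&=U\cup V\cup B\cup C\cup M,\\
L(y_3)=L(y_4)&=U\cup V\cup C\cup D\cup M.
\end{align*}
For the diamonds between $y_1,y_2$ and between $y_5,y_6$, let $P=A\cup B\cup C\cup M$.
For the diamonds between $y_2,y_3$ and between $y_4,y_5$, let $P=B\cup C\cup D\cup M$.
In each diamond, give the top vertex the list $U\cup P$ and the bottom vertex the list $V\cup P$.
All lists have size $4b+c$.

Suppose that $\varphi$ is a $b$-fold coloring from these lists with $\varphi(u)=U$ and $\varphi(v)=V$.
Then all four vertices of each diamond are colored from its set $P$, which has size $3b+c$.
By Lemma~\ref{lem:diamond},
\[
|\varphi(y_2)\setminus\varphi(y_1)|\leq c\qquad\text{and}\qquad |\varphi(y_2)\setminus\varphi(y_3)|\leq c.
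\]
So at least $b-2c$ colors of $\varphi(y_2)$ lie in both $\varphi(y_1)$ and $\varphi(y_3)$.
These colors belong to $(A\cup B\cup M)\cap(C\cup D\cup M)=M$.
Thus $|\varphi(y_3)\cap M|\geq b-2c$, and symmetrically $|\varphi(y_4)\cap M|\geq b-2c$.
Since $y_3$ and $y_4$ are adjacent, $2(b-2c)\leq|M|=c$.
This contradicts $5c<2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
A graph that is not $(4b:b)$-choosable is not $(a:b)$-choosable for any $a<4b$.
So we may assume $a=4b+c$ with $c\geq0$, and then $5c<2b$.

Arrange $\binom ab^2$ disjoint long blocks in a cyclic order, and link the last joint of each to the first joint of the next by an edge.
This is a necklace.
Add a vertex $u$ adjacent to its top cycle and a vertex $v$ adjacent to its bottom cycle, one in each of the two corresponding faces.
The result is a triangulation.
The neighborhoods of $u$ and $v$ induce cycles, and every triangle of the necklace bounds a face.
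Hence the triangulation is $4$-connected.

Give $u$ and $v$ disjoint lists of size $a$.
There are $\binom ab^2$ pairs $(U,V)$ of $b$-element sets with $U\subseteq L(u)$ and $V\subseteq L(v)$.
Assign a different long block to each pair, and give it the lists from Lemma~\ref{lem:long}.
Every choice of $\varphi(u)$ and $\varphi(v)$ then fails on the corresponding long block.
\end{proof}

\section{Deciding 4-choosability}\label{sec:hard}

We reduce from the following problem.

\begin{theorem}[Gutner~\cite{gutner}]\label{thm:gutner}
Deciding whether a triangle-free planar graph is $3$-choosable is $\Pi_2^p$-complete.
\end{theorem}

Section~\ref{subsec:force} gives a $4$-choosable graph in which the color of one vertex can be forced.
Section~\ref{subsec:fill} shows how to raise the connectivity of a plane graph without changing whether it is $4$-choosable.
The two are combined in Section~\ref{subsec:reduce}.

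\subsection{Forcing a color}\label{subsec:force}

Let $W$ consist of twelve disjoint blocks and two nonadjacent vertices $u$ and $v$, with $u$ joined to every top path and $v$ joined to every bottom path.
Draw the blocks side by side between $u$ and $v$, each as in Figure~\ref{fig:block}.
Every triangle of $W$ then bounds a face, and the outer face is bounded by a $4$-cycle through $u$.

\begin{lemma}\label{lem:force}
The graph $W$ is $4$-choosable. Moreover, it has a $4$-list assignment under which every coloring gives $u$ the same color.
\end{lemma}

\begin{proof}
Let $L$ be a $4$-list assignment of $W$, and label one block as in Figure~\ref{fig:block}.
Suppose $u,v,y$ are colored $i,j,k$, respectively, and this coloring does not extend to the triangle $xpq$.
Each of $x,p,q$ has two colored neighbors, so at least two colors remain in each list.
The triangle therefore fails only if the same $2$-element set $K$ remains at all three vertices.
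In that case $i,j,k$ are distinct colors outside $K$, and
\[
L(x)=K\cup\{i,j\},\qquad L(p)=K\cup\{i,k\},\qquad L(q)=K\cup\{j,k\}.
\]
These lists determine $(i,j,k)$; for instance, $i$ is the only color of $L(x)\cap L(p)$ outside $L(q)$.
So the triangle $xpq$ excludes at most one triple $(i,j,k)$, and the same holds for $x'p'q'$.

For any colors $(i,j)$ on $u$ and $v$, at least two colors are available at $y$.
If $(i,j)$ does not extend to the block, then each of the two triangles excludes a triple starting with $(i,j)$.
Hence a block excludes at most one pair $(i,j)$.
There are sixteen pairs and twelve blocks, so $W$ is $L$-colorable.

For the second statement, let $L(u)=[4]$ and $L(v)=\{5,6,7,8\}$.
Assign a different block to each pair $(i,j)\in[3]\times L(v)$.
In this block, let $P=\{9,10,11\}$, give the top vertices the list $P\cup\{i\}$, and give the bottom vertices the list $P\cup\{j\}$.
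Give the three joints the three lists $\{i,j\}\cup(P\setminus\{r\})$ with $r\in P$.
If $u$ and $v$ had colors $i$ and $j$, then Lemma~\ref{lem:diamond} would give the three joints a common color of $P$, which is impossible.
So $u$ always receives color $4$.
\end{proof}

\subsection{Filling the faces}\label{subsec:fill}

\begin{lemma}\label{lem:fill}
Let $H$ be a connected plane graph with at least five vertices and minimum degree at least two, in which every triangle bounds a face.
One can construct in polynomial time a $4$-connected plane graph $G\supseteq H$ such that $G$ is $4$-choosable if and only if $H$ is.
\end{lemma}

\begin{proof}
Consider a face of $H$ with boundary walk $w_1w_2\dots w_k$, where $k\geq4$ and indices are read modulo $k$.
The walk may repeat vertices.
However, $H$ has no vertex of degree one, so $w_{i-1},w_i,w_{i+1}$ are distinct for every $i$.
Inside the face, draw a new cycle $r_1s_1r_2s_2\dots r_ks_k$, which we call the \emph{rim}.
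Join $r_i$ and $s_i$ to the $i$-th position $w_i$ of the walk.
Inside the rim, add a \emph{hub} adjacent to the whole rim.
Let $G$ be the result of doing this in every face of length at least four.
Every face of $G$ is bounded by a triangle or by a $4$-cycle of the form $w_is_ir_{i+1}w_{i+1}$.

\begin{claim}
For every $4$-list assignment $L$ of $G$, each $L$-coloring of $H$ extends to $G$.
\end{claim}

\begin{proof}
Color the hubs arbitrarily.
Each rim vertex now has two colored neighbors, so at least two of its colors remain.
The rims are pairwise nonadjacent induced even cycles, and even cycles are $2$-choosable~\cite{ert}.
\end{proof}

Since $H\subseteq G$, it follows that $G$ is $4$-choosable exactly when $H$ is.

\begin{claim}\label{cl:diagonals}
Adding either diagonal to each $4$-face of $G$, in any combination, yields a $4$-connected triangulation $T$.
\end{claim}

\begin{proof}
The diagonal in the face $w_is_ir_{i+1}w_{i+1}$ is $w_ir_{i+1}$ or $s_iw_{i+1}$.
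Neither is an edge of $G$, and different faces receive different diagonals, so $T$ is a simple triangulation.
In $T$, the neighbors of $r_i$ in $H$ lie in $\{w_{i-1},w_i\}$, and those of $s_i$ lie in $\{w_i,w_{i+1}\}$.

We check that every triangle of $T$ bounds a face.
This holds for triangles of $H$, whose faces were not altered.
It holds for triangles through a hub, since each rim is an induced cycle.
No triangle consists of three rim vertices.
A triangle with exactly one rim vertex and no hub is $w_{i-1}w_ir_i$ or $w_iw_{i+1}s_i$, and it is one half of a former $4$-face.

It remains to consider a triangle formed by a rim edge and a vertex of $H$.
The only common neighbor of $r_i$ and $s_i$ in $H$ is $w_i$, because $w_{i-1}\neq w_{i+1}$, and $w_ir_is_i$ bounds a face.
The only common neighbor of $s_i$ and $r_{i+1}$ in $H$ is an end of the diagonal chosen in their $4$-face, so this triangle bounds a face as well.
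\end{proof}

Suppose $G-S$ is disconnected for some set $S$ of at most three vertices.
If two opposite vertices of a $4$-face lie in different components of $G-S$, then the other two vertices of that face lie in $S$.
So every $4$-face has a diagonal that does not join two different components of $G-S$.
Adding these diagonals gives a triangulation $T$ with $T-S$ disconnected, contrary to Claim~\ref{cl:diagonals}.
Thus $G$ is $4$-connected.
\end{proof}

\subsection{The reduction}\label{subsec:reduce}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem lies in $\Pi_2^p$, since for a graph on $n$ vertices it suffices to consider lists contained in $[4n]$.

Let $F$ be a triangle-free planar graph with at least two vertices.
Joining two components of $F$ through a new vertex of degree two keeps the graph planar and triangle-free, and it does not affect $3$-choosability.
So we may assume that $F$ is connected, and we fix a drawing of it.
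For each $y\in V(F)$, draw a copy $W_y$ of $W$ in a face incident to $y$, and join $y$ to the copy $u_y$ of $u$.
The resulting plane graph $H$ is connected and has minimum degree at least two.
Each of its triangles lies in some $W_y$ and bounds a face.

Suppose that $F$ is $3$-choosable, and consider any $4$-list assignment of $H$.
By Lemma~\ref{lem:force}, we can color every $W_y$.
Each vertex of $F$ loses at most one color, so the coloring extends to $F$.

Suppose instead that $F$ has a $3$-list assignment with no coloring.
After renaming colors, we may assume that it does not use the color $4$.
Add $4$ to each of these lists, and give each $W_y$ the lists from Lemma~\ref{lem:force} that force $u_y$ to receive color $4$.
A coloring of $H$ from these lists would color $F$ from its original lists.

Thus $H$ is $4$-choosable if and only if $F$ is $3$-choosable.
Lemma~\ref{lem:fill} turns $H$ into an equivalent $4$-connected planar instance in polynomial time, and Theorem~\ref{thm:gutner} completes the proof.
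\end{proof}

\section{Conclusion}

A planar graph has connectivity at most five, so Theorem~\ref{thm:main} leaves exactly one further case, which we were unable to decide.

\begin{question}
Is every $5$-connected planar graph $4$-choosable?
\end{question}

Our constructions do not reach this case, for two reasons.
The two special vertices have many common neighbors, which creates separating $4$-cycles.
Also, the top and bottom vertices of every diamond have degree four, and their neighborhoods are already closed into $4$-cycles, so no planar supergraph is $5$-connected.
As an intermediate step, one can ask for a $4$-connected planar graph of minimum degree five that is not $4$-choosable.
We made no attempt to minimize the order of the graph in Theorem~\ref{thm:strong}, and it would be interesting to know whether a $4$-connected example can be as small as Mirzakhani's graph.

\end{document}
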